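\documentclass[preprint,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ew}[1]{\langle #1\rangle}
\newcommand{\dg}{\dagger}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Cascaded quantum driving: Photon statistics beyond the classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a quantum cascade, the output of one system serves as the pump of the next. Numerical work on two cascaded cavity-QED systems suggested that this produces photon statistics which coherent or incoherent driving cannot. Here, we prove this and extend it to time-dependent and random classical drives. For all positive rates and any number of emitters, the correlations $g^{(n)}(0)$ of the target decay as $(n!)^{-3}$, up to factors exponential in $n$. In a chain of $L$ cavities they decay as $(n!)^{-(2L-1)}$. In contrast, no classical field with piecewise continuous amplitude, with or without incoherent pumping, gives a decay faster than $(n!)^{-2}$ in a single cavity-QED system. A constant laser attains this limit. The power of the factorial therefore identifies the quantum drive, whereas the previously reported maximum of $g^{(n)}(0)$ does not.
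\end{abstract}

\maketitle

\section{Introduction}

Nonclassical light is available from single quantum dots \cite{Michler} and one-atom lasers \cite{McKeever}, and photon correlations beyond second order can be measured \cite{Assmann}. This has led to proposals in which such light is the pump of a spectroscopic experiment \cite{Kira,Dorfman}. The standard description is the cascaded master equation of Gardiner \cite{Gardiner} and Carmichael \cite{Carmichael}. A basic question is whether a quantum source can bring a target into a state that no classical source can.

For a harmonic target, any sign of nonclassicality settles the question, and the accessible states have been charted \cite{LC1}. A nonlinear target is harder, since it turns classical light into nonclassical light by itself. For a two-level target, a single-photon source was found to improve the antibunching without enlarging the set of steady states \cite{LC2}. Improved low-order correlations were also reported for cascades of nonlinear cavities \cite{Bin,Buonaiuto}.

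Azizabadi \emph{et al.} \cite{Source} studied a one-atom laser that drives one or two emitters inside a second cavity. They computed $g^{(n)}(0)$ for $n\le10$, varying the pump at otherwise fixed parameters. For two emitters they found a maximum as a function of $n$, which they did not obtain with constant coherent or incoherent pumping. They concluded that the cascade gives access to new photon statistics. Such a comparison leaves open whether a shaped or fluctuating classical field, or a different choice of target parameters, could do the same.

Analytical results at high order exist for a single cavity. Kilin and Mikhalychev found that the photon distribution of the one-atom laser falls off as $(n!)^{-2}$ \cite{Kilin}. Hartmann recently proved super-exponential tail bounds for lasers with several atoms \cite{Hartmann}. To our knowledge, neither the decay law of a cascaded cavity-QED system nor a limit valid for general classical drives has been established.

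In this work, we derive both. In Sec.~\ref{sec:model}, we set up the master equation for a chain of cavities. In Sec.~\ref{sec:example}, we specialize to the system of Ref.~\cite{Source} and introduce an index that measures the decay of $g^{(n)}(0)$. In Sec.~\ref{sec:high}, we prove matching upper and lower bounds for the cascade. In Sec.~\ref{sec:classical}, we derive the classical limit and show that the cascade exceeds it. Section~\ref{sec:conc} summarizes the results and their scope.

\section{Model of the cascade}
\label{sec:model}

We consider $L$ nodes. Node $\ell$ consists of a cavity mode $a_\ell$ and $M_\ell\ge1$ two-level emitters with lowering operators $\sigma_{\ell j}$, and we write $S_\ell=\sum_j\sigma_{\ell j}$. The emitters of the first node are pumped incoherently, and each cavity drives the emitters of the next node. On resonance and in the rotating frame ($\hbar=1$),
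\begin{align}
\dot\rho=\mathcal L\rho={}&-i\sum_\ell g_\ell[a_\ell^\dg S_\ell+S_\ell^\dg a_\ell,\rho]
+\Gamma\sum_j\mathcal D[\sigma_{1j}^\dg]\rho
+\sum_\ell\Big(\kappa_\ell\mathcal D[a_\ell]+\gamma_\ell\sum_j\mathcal D[\sigma_{\ell j}]\Big)\rho\nonumber\\
&-\sum_{\ell\ge2}c_\ell\big([S_\ell^\dg,a_{\ell-1}\rho]+[\rho a_{\ell-1}^\dg,S_\ell]\big),
\label{eq:me}
\end{align}
with $\mathcal D[J]\rho=2J\rho J^\dg-\{J^\dg J,\rho\}$. All rates and couplings are positive. Complete positivity requires $M_\ell c_\ell^2\le4\kappa_{\ell-1}\gamma_\ell$, and we allow equality.

Separating the quantum jumps \cite{CarmichaelBook}, we have
\begin{align}
\mathcal L\rho&=G\rho+\rho G^\dg+2\Gamma\sum_j\sigma_{1j}^\dg\rho\,\sigma_{1j}+\sum_\nu J_\nu\rho J_\nu^\dg,\\
G&=-i\sum_\ell g_\ell(a_\ell^\dg S_\ell+S_\ell^\dg a_\ell)-\sum_{\ell\ge2}c_\ell S_\ell^\dg a_{\ell-1}-\sum_\ell\kappa_\ell a_\ell^\dg a_\ell-B .
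\end{align}
Here $B=\sum_{\ell,j}\gamma_\ell\sigma_{\ell j}^\dg\sigma_{\ell j}+\Gamma\sum_j\sigma_{1j}\sigma_{1j}^\dg$ is bounded. With $c_1=c_{L+1}=0$, the loss operators $J_\nu$ are
\begin{equation}
\sqrt{2\gamma_\ell}\,\sigma_{\ell j}+\frac{c_\ell\,a_{\ell-1}}{\sqrt{2\gamma_\ell}}
\qquad\text{and}\qquad
\Big(2\kappa_\ell-\frac{M_{\ell+1}c_{\ell+1}^2}{2\gamma_{\ell+1}}\Big)^{1/2}a_\ell .
\label{eq:J}
\end{equation}

Let $\hat n=\sum_\ell a_\ell^\dg a_\ell$, $M=\sum_\ell M_\ell$ and $\kappa_{\min}=\min_\ell\kappa_\ell$. The total number of excitations $\mathcal N$ is conserved by $G$, raised by one by the pump, and lowered by one by each $J_\nu$.

A steady state is a density operator for which all Fock matrix elements of $\mathcal L\rho$ vanish. Deleting the coherences between different values of $\mathcal N$ gives again a steady state, with the same photon statistics. We may therefore assume that $\rho$ consists of finite blocks $\rho_K$ with $\mathcal N=K$, and we set $q_K=\Tr\rho_K$. Two properties of these blocks will be needed. Throughout, an unlabeled $C$ is a constant that may change from line to line.

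First, all exponential moments of $\mathcal N$ are finite. Summing the traces of the block equations up to $K$ gives the flux balance
\begin{equation}
\sum_\nu\Tr(J_\nu^\dg J_\nu\rho_{K+1})=2\Gamma\sum_j\Tr(\sigma_{1j}\sigma_{1j}^\dg\rho_K).
\label{eq:flux}
\end{equation}
Since $\sum_\nu J_\nu^\dg J_\nu\ge\kappa_{\min}\hat n-C$ and $\hat n\ge\mathcal N-M$, we get $q_{K+1}\le Cq_K/K$ for large $K$. It follows by truncation that $\ew{\mathcal L^\dg W}=0$ for every Fock-diagonal $W$ that grows at most exponentially with $\mathcal N$. The same estimate holds uniformly if the pump is switched off at a cutoff in $\mathcal N$. The finite-dimensional steady states then have a limit point as the cutoff is removed, so a steady state exists.

Second, the vacuum is occupied, $q_0>0$. Let $\rho_K$ be the lowest nonzero block and $\mathcal V$ its support. The equation for block $K-1$ shows that every $J_\nu$ annihilates $\mathcal V$. For a vector $\chi$ in the kernel of $\rho_K$, the equation for block $K$ shows that the positive operator $\sum_\nu J_\nu\rho_{K+1}J_\nu^\dg$ has zero expectation in $\chi$. It therefore annihilates $\chi$, and the same equation gives $\rho_KG^\dg\chi=0$. Hence $G\mathcal V\subset\mathcal V$.

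Now suppose that $a_\ell\mathcal V=0$, which holds for $\ell=L$ by Eq.~\eqref{eq:J}. The commutator $[a_\ell,G]=-ig_\ell S_\ell-\kappa_\ell a_\ell$ gives $S_\ell\mathcal V=0$. Summing the first operators in Eq.~\eqref{eq:J} over $j$ gives $a_{\ell-1}\mathcal V=0$ if $\ell\ge2$, and then $\sigma_{\ell j}\mathcal V=0$ for every $j$. Descending in $\ell$, we find that $\mathcal V$ is spanned by the vacuum $\ket0$.

\section{Example: One source and one target}
\label{sec:example}

The master equation of Ref.~\cite{Source} is Eq.~\eqref{eq:me} with $L=2$, $M_1=1$, $M_2\in\{1,2\}$ and $c_2=\sqrt{\kappa_1\gamma_2}$. Node 1 is the source and node 2 is the target. The case $L=1$ describes the source alone. It also describes a target whose emitters are pumped incoherently.

We study the last cavity, $a=a_L$, through its photon distribution $p_n$ and
\begin{equation}
m_n=\ew{a^{\dg n}a^n},\qquad g^{(n)}(0)=m_n/m_1^n .
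\end{equation}
Since the coupling is unidirectional, any earlier cavity is the last cavity of a shorter chain. To compare excitation schemes, we define the index
\begin{equation}
\alpha=\liminf_{n\to\infty}\frac{-\ln g^{(n)}(0)}{\ln n!}.
\end{equation}
It ignores factors that are exponential in $n$, so it does not depend on the brightness or on the detection efficiency. A thermal state has $\alpha=-1$ and a coherent state has $\alpha=0$. Table~\ref{tab} lists the values derived below. They hold for all positive rates, and in particular for the parameters of Ref.~\cite{Source}.

\begin{table}[h]
\begin{tabular}{l|c}
excitation of the emitter--cavity system & $\alpha$\\ \hline
incoherent pump & $1$\\
constant coherent drive of the emitters & $2$\\
general classical drive (Sec.~\ref{sec:classical}) & $\le2$\\
cascaded drive by a one-atom laser & $3$\\
last node of a chain of $L$ nodes & $2L-1$
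\end{tabular}
\caption{Decay index of $g^{(n)}(0)$, for any number of emitters.}
\label{tab}
\end{table}

\section{Photon correlations of arbitrary order}
\label{sec:high}

We combine the pump rate and the couplings into the dimensionless number
\begin{equation}
\mathcal A=\frac{2\Gamma\,g_1^2\,c_2^2\,g_2^2\cdots c_L^2\,g_L^2}{\kappa_1^{4L-1}} .
\end{equation}
We call a constant \emph{structural} if it depends only on $L$, the numbers $M_\ell$ and the ratios $\kappa_\ell/\kappa_1$.

\medskip\noindent\textbf{Result 1.} \emph{There are structural constants $b_\pm>0$ such that every steady state of Eq.~\eqref{eq:me} satisfies, for all sufficiently large $n$,}
\begin{equation}
\frac{(b_-\mathcal A)^n}{(n!)^{2L-1}}\;\le\;n!\,p_n\;\le\;m_n\;\le\;\frac{(b_+\mathcal A)^n}{(n!)^{2L-1}} .
\label{eq:main}
\end{equation}

The middle inequality is immediate. For $L=M_1=1$, the exponent is that of Ref.~\cite{Kilin}. To derive the outer inequalities, we set $\kappa_1=1$ and weight each excitation by its distance from the pump. Exponential weights of this kind go back to Combes and Thomas \cite{Combes}. Number-dependent Lyapunov functions for bosonic master equations appear in Refs.~\cite{Gondolf,Hartmann}.

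We label the emitters of node $\ell$ as site $2\ell-1$ and its cavity as site $2\ell$. Let $N_k$ count the excitations on site $k$. We put $u_1=\sqrt{2\Gamma}$, $u_{2\ell}=g_\ell$, and $u_{2\ell-1}=c_\ell$ for $\ell\ge2$. For $\theta>0$, define
\begin{equation}
w_k=\frac{\theta^k}{u_1^2\cdots u_k^2},\qquad X=\prod_{k=1}^{2L}w_k^{N_k/2},
\end{equation}
so that $w_{2L}=\theta^{2L}/\mathcal A$. Conjugation with $X$ multiplies a raising operator on site $k$ by $w_k^{1/2}$ and a lowering operator by $w_k^{-1/2}$. The pump rate $2\Gamma$ thus becomes $\theta$, and
\begin{align}
\tilde G=XGX^{-1}&=-\sum_\ell\kappa_\ell a_\ell^\dg a_\ell-\sqrt\theta\,V-\frac{i}{\sqrt\theta}\sum_\ell g_\ell^2S_\ell^\dg a_\ell-B,\label{eq:Gt}\\
V&=i\sum_\ell a_\ell^\dg S_\ell+\sum_{\ell\ge2}S_\ell^\dg a_{\ell-1}.
\end{align}
The operator $V$ moves one excitation one site downstream. It obeys $\|V\phi\|\le C_0\|(\hat n+1)^{1/2}\phi\|$. The constants $C_0$, $C_1$, $C_2$ and $\Lambda$ in this section are structural.

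\emph{Upper bound.} With $\tilde J_\nu=XJ_\nu X^{-1}$, we have
\begin{equation}
\mathcal L^\dg(X^2)=X\Big[\tilde G+\tilde G^\dg+\theta\sum_j\sigma_{1j}\sigma_{1j}^\dg+\sum_\nu\tilde J_\nu^\dg\tilde J_\nu\Big]X .
\label{eq:drift}
\end{equation}
In the bracket, the cavity damping is at most $-2\kappa_{\min}\hat n$ and the pump term is at most $M_1\theta$. The terms with $V$ are at most $\kappa_{\min}(\hat n+1)/2+2C_0^2\theta/\kappa_{\min}$. The term $-2B$ is negative, and all remaining terms are bounded by $O(\theta^{-1/2})(\hat n+1)$. For $\theta$ above some $\theta_0\ge1$, the bracket is therefore at most $-\kappa_{\min}\hat n+C_1\theta$.

Let $Z(\theta)=\ew{X^2}$, which is finite by Sec.~\ref{sec:model}. Stationarity gives $\kappa_{\min}\ew{\hat nX^2}\le C_1\theta Z$, and hence
\begin{equation}
\theta\frac{dZ}{d\theta}=\Big\langle\sum_kkN_k\,X^2\Big\rangle\le2L\ew{(\hat n+M)X^2}\le C_2\theta Z .
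\end{equation}
Thus $Z(\theta)\le Z(\theta_0)e^{C_2\theta}$. For large $\theta$, all $w_k\ge2$, and
\begin{equation}
Z\ge\ew{w_{2L}^{a^\dg a}}=\sum_j\frac{(w_{2L}-1)^j}{j!}\,m_j\ge\Big(\frac{w_{2L}}2\Big)^n\frac{m_n}{n!}.
\label{eq:Zm}
\end{equation}
Choosing $\theta=n$ and using $n^n\ge n!$, we obtain
\[
m_n\le Z(\theta_0)\,\frac{(2e^{C_2}\mathcal A)^n}{(n!)^{2L-1}} .
\]
This is the upper bound in Eq.~\eqref{eq:main}.

\emph{Lower bound.} Here we must exclude destructive interference between the many paths that lead to $n$ photons. We will show that there is none in the lowest order in time, and then pass to finite times by analyticity.

Let $\mathcal L_0$ be the generator without the loss jumps $J_\nu\rho J_\nu^\dg$, restricted to the blocks $K\le n$. Whatever is pumped out of block $n$ is discarded. The map $e^{t\mathcal L_0}$ is positive for $t\ge0$. The omitted jumps are positive as well, so the restricted steady state obeys $\mathcal L_0\rho_{\le n}\le0$. Therefore
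\begin{equation}
\rho_{\le n}\ge e^{t\mathcal L_0}\rho_{\le n}\ge q_0\,e^{t\mathcal L_0}(\ket0\bra0),\qquad t\ge0 .
\end{equation}
Let $\ket n$ be the state with $n$ photons in the last cavity and no other excitation. Conjugating with $X$ at $\theta=n$ gives
\begin{equation}
p_n\ge q_0\,\mathcal A^n\,n^{-2Ln}F(t),\qquad F(t)=\bra ne^{t\tilde{\mathcal L}_0}(\ket0\bra0)\ket n,
\label{eq:pF}
\end{equation}
where $\tilde{\mathcal L}_0\rho=\tilde G\rho+\rho\tilde G^\dg+n\sum_j\sigma_{1j}^\dg\rho\,\sigma_{1j}$. The function $F$ is entire, and it is nonnegative for $t\ge0$. For large $n$, Eq.~\eqref{eq:Gt} shows that $\tilde{\mathcal L}_0$ has norm at most $\Lambda n$ with respect to the trace norm on these blocks. Hence
\begin{equation}
|F(t)|\le e^{\Lambda n|t|}\qquad\text{for all complex }t.
\label{eq:type}
\end{equation}

Next we expand $F(t)=\sum_rF_rt^r$ and follow the value of $\sum_kkN_k$, added over ket and bra. It has to increase from $0$ to $4Ln$. A pump event raises it by two, and exactly $n$ pump events must occur. A step with $V$ raises it by one, and no other term raises it. The lowest possible order is thus $r=(4L-1)n$, and only pump events and steps with $V$ contribute to it.

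In every such contribution, each link between neighboring sites is crossed $n$ times in the ket and $n$ times in the bra. The phases cancel, so all contributions are nonnegative. We keep only one of them. It fills the first cavity with $n$ photons through one emitter, moves them one by one through one emitter into the second cavity, and so on. Each of the $L$ fillings and $L-1$ emptyings of a cavity yields a factor $n!$. The pump events and the factors $\sqrt\theta$ yield $n^{2Ln}$. With $n!\ge(n/e)^n$ and $r!\le r^r$,
\begin{equation}
F_r\ge\frac{n^{2Ln}(n!)^{2L-1}}{r!}\ge b^n,\qquad b=e^{1-2L}(4L-1)^{1-4L}.
\label{eq:coef}
\end{equation}

We now use Bernstein's lemma \cite{Ransford}. A polynomial of degree $d$ with modulus at most one on $[0,1]$ has modulus at most $(3+\sqrt8)^d\le6^d$ in the ellipse $|t|+|t-1|\le3$. This ellipse contains the unit disk, so every coefficient is also bounded by $6^d$.

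Let $P$ be the Taylor polynomial of $F$ of degree $d=sn$, with an integer $s\ge4L-1$. Cauchy's estimate on $|t|=12$ and Eq.~\eqref{eq:type} give $|F-P|\le e^{12\Lambda n}12^{-d}$ on $[0,1]$. Applying the lemma to $P$, we find
\begin{equation}
b^n\le F_r\le6^{sn}\max_{0\le t\le1}F(t)+\big(e^{12\Lambda}2^{-s}\big)^n .
\end{equation}
We fix $s$ such that $e^{12\Lambda}2^{-s}\le b/2$. Then $F(t)\ge(6^{-s}b/2)^n$ for some $t\in[0,1]$. We insert this into Eq.~\eqref{eq:pF} and use $n^n\le e^nn!$. Since $q_0>0$, the lower bound in Eq.~\eqref{eq:main} follows, and Result 1 is proved.

The exponent has a simple interpretation. To collect $n$ photons within a cavity lifetime, each elementary step must be completed in a time of order $1/n$. A pump event then has a probability of order $1/n$. A transfer into or out of a cavity has an amplitude of order $\sqrt n/n$, and thus also a probability of order $1/n$. Each of the $2L$ sites contributes one factor $1/n!$ to $p_n$.

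\section{Comparison with classical driving}
\label{sec:classical}

We now remove the source and consider a single node with $M$ emitters and arbitrary $g,\kappa,\gamma>0$. We allow an incoherent pump $\Gamma\ge0$ and replace the Hamiltonian by
\begin{equation}
H(t)=g(a^\dg S+S^\dg a)+\big[\Omega(t)S^\dg+E(t)a^\dg+\text{H.c.}\big].
\end{equation}
The complex amplitudes $\Omega$ and $E$ drive the emitters and the cavity, and they include any detuning or modulation of the light. Classical light is a statistical mixture of such amplitudes \cite{Sudarshan,Mollow}. As usual, the solution $\rho(t)$ is the sum over quantum-jump records \cite{CarmichaelBook}. The no-jump generator is $G=-iH(t)-\kappa\hat n-B$.

\medskip\noindent\textbf{Result 2.} \emph{Let $\Omega$ and $E$ be continuous on a compact time interval $I$ of positive length, and not both identically zero there. Then, for any initial state,}
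\begin{equation}
\limsup_{n\to\infty}\Big[(n!)^2\int_Im_n(t)\,dt\Big]^{1/n}>0 .
\label{eq:cl}
\end{equation}

We assume that the left-hand side vanishes and derive a contradiction. Under this assumption, the logarithm of the generating function $\ew{e^{z^*a^\dg}e^{za}}$ is $o(|z|^{1/2})$. We will show that the drive amplifies a part of the generating function at a rate of at least order $|z|^{1/2}$.

\emph{Size of the generating function.} Since $n!\,p_n\le m_n$, the assumption gives $\int_Ip_n\,dt\le C_\epsilon\epsilon^n/(n!)^3$ for every $\epsilon>0$. The master equation gives $|\dot p_n|\le C(n+1)(p_{n-1}+p_n+p_{n+1})$ on $I$. Polynomial factors can be absorbed by changing $\epsilon$, so that
\begin{equation}
\sup_{t\in I}p_n(t)\le C_\epsilon\,\epsilon^n/(n!)^3\qquad\text{for every }\epsilon>0 .
\label{eq:tail}
\end{equation}

If $E\not\equiv0$ on $I$, we place $t=0$ at an interior point where $E\ne0$ and set $\zeta_0=iE(0)^*/|E(0)|$. Otherwise, we place it at an interior point where $\Omega\ne0$ and set $\zeta_0=-\Omega(0)^*/g$. For large $\lambda$ and $|\zeta|=|\zeta_0|$, we define
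\begin{equation}
T(t)=\lambda^{\mathcal N}e^{za}e^{\kappa t\hat n},\qquad z=\lambda^2\zeta,\qquad
\mathcal Z=\sup_{t\in I,\ \arg\zeta}\Tr\big(2^{\hat n}\,T\rho T^\dg\big).
\end{equation}
Expanding $e^{za}$ shows that $2^{\hat n/2}T$, restricted to $n$ photons, has norm at most $\lambda^MC^n\sum_{k+j=n}\lambda^{2k+j}/\sqrt{k!}$. We use the triangle inequality for the Hilbert--Schmidt norm, Eq.~\eqref{eq:tail} and $n!\ge k!\,j!$ to get
\begin{equation}
\mathcal Z^{1/2}\le C_\epsilon\lambda^M\sum_k\frac{(C\sqrt\epsilon\,\lambda^2)^k}{(k!)^2}\sum_j\frac{(C\sqrt\epsilon\,\lambda)^j}{(j!)^{3/2}} .
\end{equation}
Here $C$ does not depend on $\epsilon$. The sums obey $\sum_kx^k/(k!)^2\le e^{2\sqrt x}$ and $\sum_jx^j/(j!)^{3/2}\le e^x$. Since $\epsilon$ is arbitrary,
\begin{equation}
\mathcal Z\le e^{o(\lambda)}.
\label{eq:Z}
\end{equation}
The same estimate with extra powers of $\hat n$ justifies the termwise differentiation below.

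We also need a lower bound at $t=0$. The function $\chi(z)=\Tr[\rho(0)e^{za}]$ is entire, with $\chi(0)=1$ and $|\chi|^2\le\Tr(T\rho T^\dg)|_{t=0}\le\mathcal Z$. By Jensen's formula, the mean of $\ln|\chi|$ over the circle is nonnegative. Any arc that covers a fraction $\vartheta$ of the circle thus contains a point with $|\chi|^2\ge\mathcal Z^{-1/\vartheta}$. We will fix a small arc around $\zeta_0$, independent of $\lambda$, and choose $\zeta=\zeta(\lambda)$ in it such that
\begin{equation}
r:=\Tr(T\rho T^\dg)|_{t=0}\ge e^{-o(\lambda)}.
\label{eq:r}
\end{equation}

\emph{Reduction to the emitters.} Conjugation with $T$ maps $a^\dg\to e^{\kappa t}(\lambda a^\dg+z)$, $a\to e^{-\kappa t}a/\lambda$, $S\to S/\lambda$ and $S^\dg\to\lambda S^\dg$. The time dependence of $T$ cancels the cavity damping. The no-jump generator becomes
\begin{align}
T(G+\kappa\hat n)T^{-1}&=-iE(t)e^{\kappa t}(\lambda^2\zeta+\lambda a^\dg)+\lambda h(t)+Y,\label{eq:tilt}\\
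h(t)&=-i\big[g\zeta e^{\kappa t}S+\Omega(t)S^\dg\big],
\end{align}
where $\|Y(\hat n+1)^{-1/2}\|\le C$ uniformly in $\lambda$ and $t\in I$.

Let $\varrho(t)$ be the contribution of any set of jump records, so that $0\le\varrho\le\rho$. To it we associate the positive $2^M\times2^M$ matrix $R=\Tr_{\rm cav}(T\varrho T^\dg)$. Splitting the photon numbers at $\lambda^{3/2}$ gives
\begin{equation}
\Tr[(\hat n+1)T\varrho T^\dg]\le(\lambda^{3/2}+1)(\Tr R+\delta),\qquad\delta=2^{-\lambda^{3/2}}\mathcal Z .
\end{equation}
By the Cauchy--Schwarz inequality, $Y$ therefore contributes to $\dot R$ a term of trace norm at most $C\lambda^{3/4}(\Tr R+\delta)$. By Eqs.~\eqref{eq:Z} and \eqref{eq:r}, $\delta/r$ vanishes faster than any power of $\lambda$. We denote by $R_0(t)$ the matrix for the record with no jump after $t=0$, so that $\Tr R_0(0)=r$.

\emph{Driven cavity.} Suppose that $E(0)\ne0$. We choose the arc and a time $t_1>0$ in $I$ such that $\operatorname{Re}[-iE(t)e^{\kappa t}\zeta]\ge|E(0)|/2$ on $[0,t_1]$. The other terms in Eq.~\eqref{eq:tilt} are bounded by $C\lambda(\hat n+1)^{1/2}$. Hence
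\begin{equation}
\frac{d}{dt}\Tr R_0\ge|E(0)|\lambda^2\Tr R_0-C\lambda^{7/4}(\Tr R_0+\delta).
\end{equation}
It follows that $\Tr R_0(t_1)\ge e^{c\lambda^2}$ for some $c>0$ and large $\lambda$. This contradicts $\Tr R_0\le\mathcal Z$.

\emph{Driven emitters.} Now let $E\equiv0$ and $\omega=|\Omega(0)|>0$. At $t=0$ and $\zeta=\zeta_0$, the matrix $h$ equals
\[
h_0=i\Omega(0)^*S-i\Omega(0)S^\dg .
\]
It is Hermitian, with eigenvalues $M\omega,(M-2)\omega,\dots$ Its leading eigenvector $\ket+$ is a product state. It satisfies $|\ew{\emptyset|+}|^2=2^{-M}$, where $\ket\emptyset$ has all emitters in the ground state.

We track this direction with an indefinite quadratic form, as in the cone criterion for Lyapunov exponents \cite{Wojtkowski}:
\begin{equation}
\Theta=\ket+\bra+-\mu\mathbb 1,\qquad\mu=2^{-M-1},\qquad\nu=(M-\tfrac12)\omega .
\end{equation}
The operator $2(h_0-\nu)\Theta$ equals $(1-\mu)\omega\ge3\mu\omega$ on $\ket+$, and it is at least $3\mu\omega$ on the complement. We choose the arc and $t_1>0$ such that $\|h(t)-h_0\|\le\mu\omega$ on $[0,t_1]$. Then
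\begin{equation}
h^\dg\Theta+\Theta h\ge2\nu\Theta+\mu\omega .
\end{equation}
As long as no jump occurs, $Q=\Tr(\Theta R)$ consequently obeys, for large $\lambda$,
\begin{equation}
\dot Q\ge2\nu\lambda Q+\mu\omega\lambda\Tr R-C\lambda^{3/4}(\Tr R+\delta)\ge2\nu\lambda Q-C\lambda^{3/4}\delta .
\label{eq:cone}
\end{equation}

It remains to find a set of records with a positive starting value of $Q$. The initial state need not provide one, since it may for instance be close to a dark state. We use spontaneous emission to reset the emitters.

For a set $U$ of emitters, let $\ket U$ be the state in which exactly these are excited, and let $r_U=\bra UR_0(0)\ket U$. We fix $\beta>1$ with $4^M/\sqrt\beta\le\mu/2$ and choose $U=\{j_1,\dots,j_k\}$ to maximize $\beta^{|U|}r_U$. Then $r_U\ge(2\beta)^{-M}r$, and $r_{U'}\le r_U/\beta$ for every proper superset $U'$ of $U$. Consider
\begin{equation}
R_*=\sigma_{j_k}\cdots\sigma_{j_1}R_0(0)\,\sigma_{j_1}^\dg\cdots\sigma_{j_k}^\dg .
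\end{equation}
We have $\bra\emptyset R_*\ket\emptyset=r_U$. By positivity, all other entries have modulus at most $r_U/\sqrt\beta$. Since $\bra\emptyset\Theta\ket\emptyset=\mu$ and $\|\Theta\|\le1$,
\begin{equation}
\Tr(\Theta R_*)\ge\tfrac12\mu\,r_U\ge\tfrac12\mu(2\beta)^{-M}r .
\label{eq:reset}
\end{equation}

Let $R_i(t)$ belong to the records that contain exactly the emissions $j_1,\dots,j_i$, in this order, since $t=0$. For $i\ge1$, it starts from zero and is fed by the term $2\gamma\lambda^{-2}\sigma_{j_i}R_{i-1}\sigma_{j_i}^\dg$. In the variables $\tau=\lambda t$ and $\hat R_i=(\lambda^3/2\gamma)^iR_i$,
\begin{equation}
\frac{d\hat R_i}{d\tau}=\sigma_{j_i}\hat R_{i-1}\sigma_{j_i}^\dg+O\big(\Tr\hat R_i+\lambda^{3M}\delta\big),
\end{equation}
where the first term is absent for $i=0$. Gr\"onwall's inequality and induction on $i$ give, for $\tau\le1$,
\begin{equation}
\hat R_k(\tau)=\frac{\tau^k}{k!}R_*+O(\tau^{k+1}r)+o(r).
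\end{equation}
The constant in the second term does not depend on $\lambda$, and the last term refers to $\lambda\to\infty$. By Eq.~\eqref{eq:reset}, there are constants $\tau_*,c>0$ such that, for large $\lambda$,
\begin{equation}
\Tr[\Theta R_k]\big|_{t=\tau_*/\lambda}\ge c\,\lambda^{-3M}r\ge e^{-o(\lambda)} .
\end{equation}

We continue these records without any further jump up to $t_1$. Equation~\eqref{eq:cone} then gives $Q(t_1)\ge e^{2\nu t_1\lambda-o(\lambda)}$. On the other hand, $Q\le\Tr R\le\mathcal Z\le e^{o(\lambda)}$. This contradiction proves Result 2.

\emph{Fluctuating fields.} Let $(\Omega,E)$ be a random process with piecewise continuous paths, and let the averaged state be stationary with moments $m_n$. This covers lasers with phase diffusion, chaotic light with a Lorentzian spectrum, and pulse trains with random timing.

If the drive vanishes almost surely, then either $\Gamma=0$ and the cavity is empty, or Result 1 applies with $L=1$ and $\alpha=1$. Otherwise, some interval $I$ with rational endpoints satisfies the conditions of Result 2 with positive probability. Suppose that $[(n!)^2m_n]^{1/n}\to0$. Then the sum $\sum_n(n!)^2\epsilon^{-n}\int_Im_n(t)\,dt$, evaluated along a path, has a finite mean for each $\epsilon>0$. It is therefore almost surely finite for all rational $\epsilon>0$, which contradicts Eq.~\eqref{eq:cl}. Hence
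\begin{equation}
\alpha\le2\qquad\text{for every such classical drive.}
\label{eq:limit}
\end{equation}

\emph{Constant laser.} The limit \eqref{eq:limit} is attained for constant $\Omega\ne0$ and $E=\Gamma=0$. The flux balance now reads $\kappa(K+1-M)q_{K+1}\le M|\Omega|\sqrt{q_Kq_{K+1}}$, so all exponential moments are again finite. We repeat the upper bound of Sec.~\ref{sec:high} with $w_1=\theta^2$ and $w_2=\theta^3$, for which
\begin{equation}
\tilde G=-\kappa\hat n-i\theta\,\Omega S^\dg-i\sqrt\theta\,g\,a^\dg S-\frac{ig}{\sqrt\theta}S^\dg a-\frac{i\Omega^*}{\theta}S-B .
\end{equation}
For large $\theta$, the bracket in Eq.~\eqref{eq:drift}, now without the pump term, is at most $-\kappa\hat n+C\theta$. As before, $Z\le Ce^{C\theta}$. Equation~\eqref{eq:Zm} with $\theta=n$ gives $m_n\le C^n/(n!)^2$, and thus $\alpha=2$.

We can now compare the excitation schemes. The cascaded target has $\alpha=3$, whereas classical driving gives $\alpha\le2$. The correlations of the cascade therefore cannot be reproduced by any of these drives. This remains true if the number of emitters, the couplings, the decay rates and the incoherent pump of the classically driven system are all readjusted.

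The results also change the reading of the maximum found in Ref.~\cite{Source}. With nonzero cavity loss, $g^{(n)}(0)$ tends to zero for cascaded, incoherent and constant coherent driving alike. Since $g^{(1)}=1$, the sequence has a maximum at some finite $n>1$ whenever one of its terms exceeds one. The monotonic growth reported there for a single target emitter and for incoherent pumping must therefore reverse beyond the computed orders. What distinguishes the cascade is the law of the decay after the maximum.

\section{Conclusion}
\label{sec:conc}

We determined the high-order photon correlations of cascaded cavity-QED systems. For all positive rates and any number of emitters, the last cavity of a chain of $L$ nodes has $g^{(n)}(0)=e^{O(n)}(n!)^{-(2L-1)}$. Each additional node thus raises the exponent by two. For a single node, classical fields with piecewise continuous amplitude give an exponent of at most two, and a constant laser attains this value. A single cascade stage gives three, which proves that it creates photon statistics outside the reach of these drives.

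The results are asymptotic in $n$ and assume reservoirs at zero temperature, as in Ref.~\cite{Source}. We have not determined the best constants $b_\pm$ or the order at which the asymptotic law sets in. For good cavities, this order may lie well above those measured today. Whether a criterion at low order can also exclude all classical drives remains open.

\end{document}
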